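\documentclass[pre,onecolumn,aps]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Exact dark soliton trains for the Adlam-Allen model of cold collisionless plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Adlam-Allen model was recently reduced, at a formal level, to a defocusing nonlinear Schr\"odinger (NLS) equation, whose dark solitons gave long-lived waveforms in simulations. We prove that these waveforms are realized by exact solutions which keep their shape forever. The solutions are smooth, time-periodic trains of black or grey solitons on the whole line, with positive density. At small amplitude $\e$, each soliton agrees with the NLS prediction up to $O(\e^2)$, uniformly for all times. The spacing can be chosen anywhere between order $\e^{-2}$ and order $e^{b/\e}$, with $b>0$, and away from the solitons the solution is exponentially close to an exact cnoidal wave. The construction works near every carrier wavenumber outside a countable set of algebraic numbers.
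\end{abstract}

\maketitle

\section{Introduction}

Dark solitons are the basic localized excitations of the defocusing nonlinear Schr\"odinger (NLS) equation~\cite{ZS}. When that equation describes the envelope of a carrier wave, a dark soliton stands for a moving dip in a periodic wave train. Exact solutions of this kind are known for integrable models such as the Korteweg-de Vries (KdV) equation~\cite{KM}. In other models the dip can resonate with linear waves, and its survival is a delicate matter.

The model of Adlam and Allen (AA)~\cite{AA} describes waves that cross the magnetic field in a cold collisionless plasma. Recent studies concern its solitary and periodic waves~\cite{Allen}, solitary wave interactions~\cite{Malomed}, and dispersive shock waves~\cite{Yang}. For its Eulerian form, the KdV limit has been justified~\cite{Pu}, and the density is known to blow up for certain smooth data~\cite{Bae}. Closest to our subject is the work of Veldes, Koukouloyannis, Frantzeskakis and Kevrekidis~\cite{Veldes}. They formally derived a defocusing NLS equation for waves of amplitude $\e$, built approximate dark solitons from it, and observed their persistence numerically. Whether the model has solutions that stay close to these waveforms was left unproved.

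For other equations, NLS approximation theorems typically cover times of order $\e^{-2}$; see, e.g.,~\cite{DH}. Groves and Schneider went further for bright pulses, using spatial dynamics~\cite{Kirch}. For a class of semilinear wave equations they obtained pulses with exponentially small tails on the whole line, by exploiting a definite Hamiltonian~\cite{GS01}. For quasilinear equations they obtained pulses on an exponentially long but bounded interval of the moving frame~\cite{GS08}. A result on bounded intervals for periodic media is given in~\cite{DPS}.

Here we construct exact dark soliton solutions of the AA model for all $x$ and all $t$. They are trains whose members can be exponentially far apart, and each member stays within $O(\e^2)$ of the waveform of~\cite{Veldes} forever. The precise statement is the Theorem of Section~\ref{sec:thm}. The obstacle is that the soliton resonates with infinitely many linear waves, running in both directions. We deal with them by making the train commensurate with the carrier. Since the AA frequencies tend to a finite limit at short wavelengths, the relevant phases then accumulate at only two points, and finitely many nonresonance conditions suffice. Avoiding small divisors through a rational ratio of periods is an old idea for wave equations~\cite{Rab}. Our task is to make it work when the period is exponentially large in $1/\e$.

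Section~II recalls the model and its periodic waves. Section~III carries the NLS reduction to exponential accuracy and finds the dark solitons of the reduced equation. Section~IV turns them into exact solutions, and Section~V discusses what remains open.

\section{Adlam-Allen model and traveling wave solutions}

\subsection{The AA model}

In dimensionless Lagrangian variables, the inverse density $R$ and the magnetic field $B$ obey $R_{tt}=-\frac12(B^2)_{xx}$ and $B_{xx}=RB-1$. If $(R,B)$ is a solution, so is $(\mu^{-1}R,\mu B)(x/\sqrt\mu,\mu t)$. The backgrounds $(1/\mu,\mu)$ used in~\cite{Veldes} are therefore all equivalent, and we take $\mu=1$. With $R=1+u$ and $B=1+w$, the model reads
\begin{equation}
u_{tt}+\left(w+\tfrac12w^2\right)_{xx}=0,\qquad w_{xx}=g:=w+u+uw. \label{AA}
\end{equation}
Linear waves of wavenumber $K$ have frequencies $\pm\Omega(K)$, where $\Omega(K)=K/\sqrt{1+K^2}$. We fix $k_0>0$ and set
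\[
\gamma=\frac1{1+k_0^2},\qquad \w_0=\Omega(k_0)=\sqrt{1-\gamma},\qquad c_0=\Omega'(k_0)=\gamma^{3/2}=\frac{\gamma\w_0}{k_0}.
\]

\subsection{Periodic waves of the AA model}\label{sec:stokes}

A wave that is $2\pi$-periodic in $\theta=k_0x-\w t$ satisfies $(\w/k_0)^2u+w+w^2/2={\rm const}$ and $k_0^2w_{\theta\theta}=g$. We fix its mean level by $\overline{c_0^2u+w+w^2/2}=0$, where the long bar denotes the average over $\theta$. Insert
\[
w=2\e\cos\theta+\e^2(w_0+2w_2\cos2\theta)+O(\e^3),\qquad
u=-\frac{2\e}{\gamma}\cos\theta+\e^2(u_0+2u_2\cos2\theta)+O(\e^3).
\]
At order $\e^2$, the zeroth harmonic gives $u_0+w_0=2/\gamma$ and $\gamma^3u_0+w_0=-1$. The second harmonic gives $\gamma u_2+w_2=-1/2$ and $(1+4k_0^2)w_2+u_2=1/\gamma$. Hence
\[
w_0=-\frac{1+2\gamma^2}{1-\gamma^3},\quad u_0=\frac{2+\gamma}{\gamma(1-\gamma^3)},\quad w_2=\frac1{2\w_0^2},\quad u_2=-\frac{1+\w_0^2}{2\gamma\w_0^2}.
\]
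At order $\e^3$, the third harmonic is solvable because $\Omega(3k_0)\ne3\w_0$. The first harmonic requires
$\w^2/\w_0^2-1=\e^2[2(w_0+w_2)-\gamma(u_0+u_2)]$ to leading order. Thus the expansion solves the equations up to $O(\e^4)$ when
\begin{equation}
\w=\w_0-Q\e^2,\qquad Q=\frac{4-\gamma+5\gamma^2+\gamma^3}{4\w_0(1+\gamma+\gamma^2)}>0. \label{Q}
\end{equation}

\section{Effective NLS and dark solitons}

\subsection{Spatial dynamics}

The envelope equation of~\cite{Veldes} is $i\Psi_\tau+P\Psi_{x_1x_1}+Q|\Psi|^2\Psi=0$, where $x_1=\e(x-v_gt)$, $\tau=\e^2t$, and $v_g$ is the group velocity. Its coefficients are $P=\frac12\Omega''(k_0)=-\frac32\w_0\gamma^2$ and the number $Q$ of~\eqref{Q}. Put $\rho=\sqrt{Q/(2|P|)}$. The dark solitons are $\Psi=A_\lambda(Y)e^{iQ\tau}$, with $Y=\rho(x_1-2|P|\rho\lambda\tau)$ and
\begin{equation}
A_\lambda(Y)=\lambda+i\sigma\tanh(\sigma Y),\qquad \sigma=\sqrt{1-\lambda^2}. \label{dark}
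\end{equation}
The black soliton is $\lambda=0$. These profiles solve
\begin{equation}
A_{YY}+2i\lambda A_Y+2(1-|A|^2)A=0. \label{NLS}
\end{equation}

Let $\lambda$ range over a compact interval $J\subset(-1,1)$ of positive length. From now on $\e>0$ is small, and all constants depend only on $k_0$ and $J$. We choose the carrier wavenumber, the carrier frequency and the envelope speed as
\begin{equation}
k=k_0+\tfrac32\rho\lambda\e,\qquad \w=\Omega(k)-Q\e^2,\qquad c=\gamma\w/k. \label{par}
\end{equation}
Taylor expansion gives $c=\Omega'(k)+2|P|\rho\lambda\e+O(\e^2)$, in agreement with the NLS speed. The advantage of~\eqref{par} is that the ratio $ck/\w=\gamma$ does not depend on $\lambda$ or $\e$.

Let $\theta=kx-\w t$ and $\xi=(\w/c)(x-ct)$. The slow variable is $Y=\e\rho(x-ct)=\delta\xi$, where $\delta=\e\rho\gamma/k$. We seek $Z=(u,s,w,q)$, with $s=u_t$ and $q=w_x$, as a function of $(\xi,\theta)$ that is $2\pi$-periodic in $\theta$ and solves
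\begin{equation}
\begin{aligned}
(\partial_\xi+\partial_\theta)u&=-s/\w, &\qquad (\partial_\xi+\partial_\theta)s&=[(1+w)g+q^2-m]/\w,\\
(\partial_\xi+\gamma\partial_\theta)w&=\gamma q/k, & (\partial_\xi+\gamma\partial_\theta)q&=\gamma g/k.
\end{aligned}\label{SD}
\end{equation}
The extra term $m(\xi)=\overline{c^2u+w+w^2/2}$ has been inserted to remove two neutral mean-flow modes. System~\eqref{SD} says that $w_{xx}=g$ and $u_{tt}+(w+w^2/2)_{xx}=m$. Averaging the latter over $\theta$ yields $(\w/c)^2m_{\xi\xi}=m$. So \emph{every solution of~\eqref{SD} that is bounded for $\xi\in\mathbb R$ has $m=0$ and solves~\eqref{AA}}.

We write~\eqref{SD} as $Z_\xi=\mathcal LZ+\mathcal N(Z)$, where $\mathcal N$ collects the quadratic and cubic terms. The phase space is the Banach algebra $\cW$ of series $\sum Z_\ell e^{i\ell\theta}$ with norm $\sum\langle\ell\rangle e^{|\ell|}|Z_\ell|$, where $\langle\ell\rangle=1+|\ell|$. Solutions are understood to be continuous in $\cW$ and $C^1$ in the larger space with weight $e^{|\ell|}$. They are analytic in $\theta$, and hence smooth in $(\xi,\theta)$ by~\eqref{SD}.

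For real $\lambda$ the vector field preserves real functions. It commutes with the rotations $\cR_\varphi$ and anticommutes with the reflection $\cS$, where
\[
(\cR_\varphi Z)(\theta)=Z(\theta+\varphi),\qquad (\cS Z)(\theta)=\operatorname{diag}(1,-1,1,-1)\,Z(-\theta)^*.
\]
We denote the fixed space of $\cS$ by $\Fix$.

\subsection{Linear waves and nonresonance}

On the harmonic $e^{i\ell\theta}$, the operator $\mathcal L$ is a $4\times4$ matrix $\mathcal L_\ell$. An eigenvalue $i\kappa$ represents a plane wave $e^{i(Kx-\nu t)}$ with
\begin{equation}
K=k(\ell+\kappa/\gamma),\qquad \nu=\w(\ell+\kappa). \label{Knu}
\end{equation}
The characteristic equation is $\nu^2(1+K^2)=K^2$ for $\ell\neq0$, and $(1+K^2)[c^2(1+K^2)-1]=0$ for $\ell=0$. Each eigenspace is spanned by $(-(1+K^2),\,i\nu(1+K^2),\,1,\,iK)$.

Take first $(k,\w)=(k_0,\w_0)$. Real roots satisfy
\begin{equation}
\nu=\pm\Omega(K),\qquad \pm\Omega(K)-c_0K=\ell\w_0^3. \label{roots}
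\end{equation}
With the lower sign, the left side of the second equation decreases from $+\infty$ to $-\infty$. With the upper sign, it increases from $-\w_0^3$ to $\w_0^3$ on $[-k_0,k_0]$, and is decreasing and unbounded on either side of this interval. The modes therefore fall into three classes.
\begin{itemize}
\item \emph{Slow modes.} For $\ell=\pm1$ there is a double root $\kappa=0$, with a Jordan block. For $\ell=1$ the eigenvector is $\mathbf e=(-1/\gamma,i\w_0/\gamma,1,ik_0)$.
\item \emph{Oscillatory modes.} For every $\ell$ there are two simple real roots. Their group velocities $V=\pm\Omega'(K)$ are less than $c_0$. They have $\kappa\ne0$, since $\Omega(\ell k_0)<\ell\w_0$ for $\ell\ge2$.
\item \emph{Hyperbolic modes.} For $\ell\ne\pm1$ the other two roots are nonreal and conjugate. They give one stable and one unstable eigenvalue.
\end{itemize}
The last two classes will be called fast. We label them by $j$, and write $\ell=\ell(j)$ for the harmonic.

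We say that $k_0$ is \emph{nonresonant} if $2/\w_0$ and $2/k_0^2$ are not integers and the oscillatory roots $\kappa_j$ are pairwise distinct.

\medskip\noindent\textbf{Lemma 1.} \emph{Every transcendental $k_0>0$ is nonresonant.}

\smallskip\noindent\emph{Proof.} The first two conditions are clear. Each oscillatory $\kappa_j$ is real analytic in $k_0\in(0,\infty)$ and algebraic over $\mathbb Q(k_0)$. If $\kappa_j-\kappa_{j'}$ is not identically zero, it solves a polynomial equation over $\mathbb Q[k_0]$ with nonzero constant term, so its zeros are algebraic.

Suppose that $\kappa_j\equiv\kappa_{j'}$ with $j\ne j'$. Then $\ell\ne\ell'$ and $\nu_j-\nu_{j'}\equiv(\ell-\ell')\w_0$. Let $k_0\to\infty$, so that $c_0\sim k_0^{-3}$ and $\w_0=1-\frac12k_0^{-2}+O(k_0^{-4})$. By~\eqref{roots}, $|K_j|$ grows like $k_0^3$, except for the lower sign with $\ell=\pm1$. In that case $r=|K_j|/k_0$ tends to the positive root of $r-\frac1{2r^2}+\frac32=0$, which is $\frac12$. Thus $|\nu_j|=1-(p_j+o(1))k_0^{-2}$ with $p_j\in\{0,2\}$. The identity forces $|\ell-\ell'|=2$ and $p_j+p_{j'}=1$, which is impossible. \hfill$\square$

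\medskip
We assume from now on that $k_0$ is nonresonant. For $\ell\ne0$, the matrix $\mathcal L_\ell+i\ell\operatorname{diag}(1,1,\gamma,\gamma)$ is independent of $\ell$, and its two diagonal $2\times2$ blocks have the eigenvalues $\pm i/\w$ and $\pm\gamma/k$. Perturbation theory in $1/\ell$ gives
\begin{equation}
\kappa_j=-\ell\pm\w^{-1}+O(|\ell|^{-1})\ \ \text{(oscillatory)},\qquad
\kappa_j=-\gamma\ell\pm i\gamma/k+O(|\ell|^{-1})\ \ \text{(hyperbolic)}. \label{asym}
\end{equation}
We normalize oscillatory eigenvectors by $u=1$ and hyperbolic ones by $w=1$, and order them according to~\eqref{asym}. The eigenvector matrices then have one invertible limit as $\ell\to\pm\infty$, with error $O(|\ell|^{-1})$. All of this is analytic and uniform for $(k,\w)$ in a fixed complex neighborhood of $(k_0,\w_0)$. For real parameters the oscillatory $\kappa_j$ stay real, and $\cS$ acts on their coordinates by complex conjugation. It exchanges the stable and unstable subspaces.

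We group the fast modes into \emph{blocks}. Each oscillatory mode is a block, the stable modes form one block, and the unstable modes form another. By~\eqref{asym} and nonresonance, after shrinking the neighborhood there is $d>0$ such that
\begin{equation}
|\kappa_j|\ge d,\qquad |\operatorname{Im}\kappa_j|\ge d\ \ \text{(hyperbolic $j$)},\qquad |\kappa_j-\kappa_{j'}|\ge d\ \ \text{(different blocks)}. \label{gap}
\end{equation}

We also need to know that the oscillatory roots move with $\lambda$. Differentiate $\nu=\pm\Omega(K)$ along $\w=\Omega(k)$, using~\eqref{Knu} with $\gamma$ fixed and the identity $KV=\nu/(1+K^2)$. At $k_0$ this gives
\[
\frac{d\kappa_j}{dk}=\frac{\nu_j\,[(1+K_j^2)^{-1}-\gamma]}{k_0\w_0(1-V_j/c_0)}.
\]
The right side vanishes only if $|K_j|=k_0$. This requires the lower sign in~\eqref{roots} and $|\ell|=1+2/k_0^2$, which is excluded. The limits as $|\ell|\to\infty$ are $\mp\gamma/(k_0\w_0)\ne0$. Since the functions $\kappa_j+\ell$ are uniformly bounded and analytic in $(k,\w)$, it follows from~\eqref{par} that
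\begin{equation}
\e/C\le|\partial_\lambda\kappa_j|\le C\e\qquad\text{for all oscillatory $j$ and all }\lambda\in J. \label{trans}
\end{equation}

\subsection{Multiple scale analysis to exponential accuracy}

On the two-dimensional slow spectral subspace of $\mathcal L_1$, we use as coordinates of a vector $\mathbf v$ the $w$-components $z_1$ of $\mathbf v$ and $z_2$ of $\mathcal L_1\mathbf v$. We set $z_1=\e A$, $z_2=\e\delta A_1$ and $a=(A,A_1)$, and write the fast part of $Z$ as $\e^2h$. For bounded $(a,h)$,
\begin{equation}
Z=\e\,(Ae^{i\theta}\mathbf e+{\rm c.c.})+O(\e^2). \label{lead}
\end{equation}
The symmetries act by $\cR_\varphi a=e^{i\varphi}a$ and $\cS a=(A^*,-A_1^*)$.

For $\ell=1$ and $\kappa=\delta y$, Eqs.~\eqref{par} and~\eqref{Knu} give
$\nu-\Omega(K)=\frac12Q\e^2[y^2+2\lambda y-2+O(\e)]$.
The linear slow flow is therefore $A_Y=A_1$, $(A_1)_Y=-2i\lambda A_1-2A+O(\e)$. A product of two slow modes contains only the harmonics $0,\pm2$, so the first harmonic of $\mathcal N(Z)$ is $O(\e^3)$. Hence~\eqref{SD} becomes
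\begin{equation}
a_\xi=\delta f(a,h),\qquad h_\xi=\Lambda h+G(a,h),\qquad \Lambda=\operatorname{diag}(i\kappa_j). \label{SF}
\end{equation}
Here $f=O(1)$, its first component is $A_1+O(\e)$, and $G=G_0(A)+O(\e)$ with $G_0$ quadratic in $(A,A^*)$. We complexify $a\in\mathbb R^4$, $h$ and $\lambda$. These bounds hold on bounded complex sets, so they may be differentiated.

Let $\mathcal D_r$ be the complex $r$-neighborhood of $\{|a|\le3\}\times J$. We abbreviate $\cE=e^{-b_0/\e}$, where $b_0>0$ may be decreased finitely many times. The next lemma is a version of the slow manifold iteration of Neishtadt and MacKay~\cite{Nei,MacKay,KW}. We will use it twice.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\Gamma$ be a uniformly bounded operator on a Banach space $E$, analytic in $\lambda$. Let $G(a,y)\in E$ and $f(a,y)\in\mathbb C^4$ be analytic, with $G,f=O(1)$ and $\partial_yG=O(\e)$ on $\mathcal D_r$ times any ball of $E$. For a function $y(a,\lambda)$ put $\mathcal G(y)=G(a,y)-\delta(\partial_ay)f(a,y)$, and let $d_0=\sup\|\Gamma G(a,0)\|$. Then there are analytic $y$ and $y_{\rm err}$ on $\mathcal D_{r/4}$ with}
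\[
y=\Gamma(\mathcal G(y)-y_{\rm err}),\qquad y_{\rm err}=O(\cE),\qquad y=\Gamma G(a,0)+O(\e d_0).
\]
\noindent\emph{Proof.} Let $y_0=0$, and define $y_{n+1}=\Gamma\mathcal G(y_n)$ on $\mathcal D_{r-nC_1\e}$. Let $d_n$ be the supremum of $\|y_{n+1}-y_n\|$ there. As long as the iterates are bounded by $2d_0$, Cauchy's estimate gives
\[
\|\mathcal G(y_n)-\mathcal G(y_{n-1})\|\le C(\e+1/C_1)\,d_{n-1}
\]
on that domain. For $C_1$ large and $\e$ small, $d_n\le d_{n-1}/2$, which also maintains the bound $2d_0$. Stop at $n=\lfloor r/(2C_1\e)\rfloor$, and take $y=y_n$ and $y_{\rm err}=\mathcal G(y_n)-\mathcal G(y_{n-1})=O(2^{-n}d_0)$. On $\mathcal D_{r/4}$ we have $\partial_ay=O(d_0)$, which gives the last estimate. \hfill$\square$

\medskip
Apply Lemma~2 to~\eqref{SF} with $\Gamma=-\Lambda^{-1}$, which is bounded by~\eqref{gap}. We obtain a function $h_*(a)=h_0(A)+O(\e)$, with $h_0$ quadratic. In terms of $\eta=h-h_*(a)$ and $F(a)=f(a,h_*(a))$,
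\begin{equation}
a_Y=F(a)+O(\|\eta\|),\qquad \eta_\xi=(\Lambda+W(a))\eta+O(\cE+\|\eta\|^2), \label{eta}
\end{equation}
where $W=\partial_hG-\delta(\partial_ah_*)\partial_hf$, evaluated at $h_*(a)$.

At leading order, the nonlinear part of $F$ is cubic in $(A,A^*)$ and commutes with rotations. It is thus $(0,\beta|A|^2A)$, with $\beta$ independent of $\lambda$. To find $\beta$, take $\lambda=0$. The expansion of Section~\ref{sec:stokes} is then a $\xi$-independent solution of~\eqref{SD} up to $O(\e^4)$. It has $A=1+O(\e)$ and bounded $(A_1,h)$. Inserting it in~\eqref{SF} gives $A_1=O(\e)$, $h=h_0(1)+O(\e)$ and $\beta-2=O(\e)$. Therefore $\beta=2$, and
\begin{equation}
F(a)=\big(A_1,\,-2i\lambda A_1-2(1-|A|^2)A\big)+O(\e). \label{F}
\end{equation}
To leading order, the reduced equation $a_Y=F(a)$ is the NLS profile equation~\eqref{NLS}.

\subsection{Decoupling the linear waves}

Next we block-diagonalize $\Lambda+W$ with an exponentially small error, in the spirit of adiabatic theory~\cite{Nenciu}. We must keep track of the limit $|\ell|\to\infty$. For this we use a norm akin to the Toeplitz-Lipschitz norms of~\cite{EK}.

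An operator $H$ on the fast space has $4\times4$ matrix elements $H_{\ell+n,\ell}$ in the eigenvector basis, with zeros in the slow positions. Let $\cB$ be the space of operators for which there are matrices $H_n^\infty$ making both of
\[
|H|_0=\sum_n\langle n\rangle e^{|n|}\sup_\ell|H_{\ell+n,\ell}|,\qquad
|H|_1=\sum_ne^{|n|}\sup_\ell\,\langle\ell\rangle|H_{\ell+n,\ell}-H_n^\infty|
\]
finite. Such operators are bounded for both weights $\langle\ell\rangle e^{|\ell|}$ and $e^{|\ell|}$. From $\langle\ell\rangle\le\langle\ell+n\rangle\langle n\rangle$ we get
\[
|HH'|_0\le|H|_0|H'|_0,\qquad |HH'|_1\le|H|_1|H'|_0+|H|_0|H'|_1.
\]
So $\cB$ is a Banach algebra with norm $|H|_0+|H|_1$. It contains every rank-one operator whose row and column lie in $\cW$. By the asymptotics of the eigenvectors, it also contains the fast part of multiplication by a matrix function with entries in $\cW$. In both cases the norm is controlled by the $\cW$-norms involved.

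Both terms of $W$ are built from such operators, and in $\cB$ we have
\begin{equation}
W=\e W_1+O(\e^2),\qquad W_1=O(1)\ \text{links only harmonics that differ by one}. \label{W}
\end{equation}
For the term $\partial_hG$, which is the fast part of $\mathcal N'(Z)$, this follows from~\eqref{lead}. The other term is $O(\e^2)$, because $\partial_{A_1}h_*$ and the $A$-component of $\partial_hf$ are both $O(\e)$.

Let $H_d$ and $H_o$ be the block-diagonal and off-block parts of $H$. Let $\Gamma H$ be the off-block operator with entries $-H_{jj'}/(i\kappa_j-i\kappa_{j'})$, so that $[\Lambda,\Gamma H]=-H_o$. We claim that $H\mapsto H_o$ and $\Gamma$ are bounded on $\cB$. Each multiplies the entries by factors that are bounded, by~\eqref{gap}. It suffices to check that these factors approach limits as $|\ell|\to\infty$, with error at most $C\langle n\rangle/\langle\ell\rangle$.

For $|\ell|\le C_2\langle n\rangle$ this follows from boundedness. For $|\ell|>C_2\langle n\rangle$, with $C_2$ large, the block pattern does not depend on $\ell$, and we use~\eqref{asym}. If the two modes are both oscillatory or both hyperbolic, $\kappa_j-\kappa_{j'}$ is within $O(|\ell|^{-1})$ of a limit of modulus at least $d$. If they are of different classes, $|\kappa_j-\kappa_{j'}|\ge(1-\gamma)|\ell|/2$, and the limiting factor is zero. This proves the claim.

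Now apply Lemma~2 in the space of off-block operators $X\in\cB$, with this $\Gamma$, with $f$ replaced by $F$, and with $G$ replaced by $[W(I+X)]_o-X[W(I+X)]_d$. We obtain $X(a)=O(\e)$. With $D=[W(I+X)]_d$, it satisfies
\[
(\Lambda+W)(I+X)-\delta(\partial_aX)F-(I+X)(\Lambda+D)=O(\cE).
\]
The substitution $\eta=(I+X(a))\zeta$ therefore turns~\eqref{eta} into
\begin{equation}
a_Y=F(a)+r_1(a,\zeta),\qquad \zeta_\xi=(\Lambda+D(a))\zeta+r_2(a,\zeta). \label{NF}
\end{equation}
The remainders are analytic on a fixed $\mathcal D_r$ and for $\|\zeta\|\le1$, with
\[
r_1=O(\|\zeta\|),\qquad r_2=O(\cE+\|\zeta\|^2),\qquad \partial_{(a,\zeta)}r_2=O(\cE+\|\zeta\|).
\]
System~\eqref{NF} is an exact reformulation of~\eqref{SD}.

Every iterate in both uses of Lemma~2 respects reality, $\cR_\varphi$ and $\cS$ at real $(a,\lambda)$. So the map $(a,\zeta)\mapsto Z$ commutes with these symmetries. We have $D=O(\e)$ in $\cB$. By~\eqref{W} and the symmetries, its oscillatory entries $D_j$ satisfy
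\begin{equation}
D_j=O(\e^2),\qquad D_j(e^{i\varphi}a)=D_j(a),\qquad D_j(\cS a)=-D_j(a)^*. \label{Dj}
\end{equation}

\subsection{Dark solitons}\label{sec:dark}

Let $\lambda\in J$. In the slow variables, $\Fix=\{(r,ip):r,p\in\mathbb R\}$, and $F$ maps this plane into the complementary plane $\Fix^-=\{\cS a=-a\}$. On $\Fix$, the equation $F=0$ reads $p=O(\e)$, $\lambda p-(1-r^2)r=O(\e)$. It has a nondegenerate solution $a_\infty=(1,0)+O(\e)$.

For $\e=0$, the matrix $F'(a_\infty)$ has rank three and eigenvalues $0,0,\pm2\sigma$. For small $\e$, its kernel still contains $ia_\infty$, and reversibility makes its spectrum symmetric under a change of sign. It therefore keeps a Jordan block at zero and has two simple real eigenvalues $\pm\chi$, with $\chi=2\sigma+O(\e)$.

The strong stable manifold of $a_\infty$ is a curve, which depends smoothly on $F$ and on $\lambda$. Its rotations sweep out a surface. For $\e=0$ this surface contains $a^0=(A_\lambda,A_\lambda')$, and it meets $\Fix$ at $a^0(0)=(\lambda,i\sigma^2)$. Its tangent vectors there are
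\begin{equation}
ia^0(0)=(i\lambda,-\sigma^2),\qquad a^0_Y(0)=(i\sigma^2,0). \label{tang}
\end{equation}
They span $\Fix^-$, so the intersection is transverse and persists. We obtain a solution $a_s$ of $a_Y=F(a)$ and a phase $\alpha=\arccos\lambda+O(\e)$, both $C^1$ in $\lambda$, such that for $Y\ge0$
\begin{equation}
a_s(0)\in\Fix,\quad |a_s-a^0|\le C\e,\quad |a_s-e^{i\alpha}a_\infty|\le Ce^{-\sigma Y},\quad |\partial_\lambda a_s|+|\partial_\lambda\alpha|\le C. \label{as}
\end{equation}

\section{Exact dark soliton trains}

We now solve the full system~\eqref{NF} near $(a_s,0)$ on an interval $0\le\xi\le L$, with the boundary conditions
\begin{equation}
(a,\zeta)|_{\xi=0}\in\Fix,\qquad (a,\zeta)|_{\xi=L}\in\cR_\alpha\Fix. \label{BC}
\end{equation}
Such a solution extends to the whole line by repeated reflection.

\subsection{The choice of the spacing}

Relative to~\eqref{BC}, the oscillatory mode $j$ acquires the phase
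\[
\Theta_j=\kappa_jL-\ell\alpha+\operatorname{Im}\int_0^LD_j(a_s(\delta\xi))\,d\xi .
\]
We need to keep all the numbers $\sin\Theta_j$ away from zero. By~\eqref{asym}, the part of $\Theta_j$ that grows with $\ell$ is $-\ell(L+\alpha)$. We therefore choose
\begin{equation}
L=\pi N-\alpha(\lambda),\qquad N\in\mathbb N,\quad N\ge\e^{-2}. \label{L}
\end{equation}
Then $\Theta_j$ is congruent modulo $\pi$ to
\[
\vartheta_j(\lambda)=(\kappa_j+\ell)L+\operatorname{Im}\int_0^LD_j(a_s(\delta\xi))\,d\xi .
\]

The total $\lambda$-derivative of the integrand is $O(\e^2)$. This follows from~\eqref{Dj}, Cauchy's estimate and~\eqref{as}; the dependence of $\delta$ on $\lambda$ is harmless because $Y\partial_Ya_s$ is bounded. Thus $\vartheta_j'=L\partial_\lambda\kappa_j+O(1+\e^2N)$, and~\eqref{trans} gives
\[
\e N/C\le|\vartheta_j'|\le C\e N .
\]
So $\vartheta_j$ is monotone and passes near $O(\e N)$ multiples of $\pi$. For $0<r<1$, the set of $\lambda\in J$ with $\operatorname{dist}(\vartheta_j,\pi\mathbb Z)\le r$ consequently has measure at most $Cr$.

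By~\eqref{asym} and $D\in\cB$, there are two functions $\vartheta_\pm$, one for each sign in~\eqref{asym}, with
\[
|\vartheta_j-\vartheta_\pm|\le C_3N/|\ell|\qquad\text{for large }|\ell|.
\]
As uniform limits, they inherit the two-sided bounds on difference quotients, and hence the measure estimate. We remove from $J$ the set where $\operatorname{dist}(\vartheta_\pm,\pi\mathbb Z)\le2/N$. This takes care of all modes with $|\ell|>C_3N^2$. For each of the remaining $O(N^2)$ modes we remove the set where $\operatorname{dist}(\vartheta_j,\pi\mathbb Z)\le N^{-3}$. What is left is a set $J_{\e,N}$ with
\begin{equation}
|J\setminus J_{\e,N}|\le C/N,\qquad |\sin\Theta_j|\ge\tfrac12N^{-3}\quad\text{for all oscillatory $j$ and }\lambda\in J_{\e,N}. \label{good}
\end{equation}

\subsection{The linearized problem}

Fix $\lambda\in J_{\e,N}$ and put $M=\delta L$, so that $1/(C\e)\le M\le N$. Consider
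\begin{equation}
v_Y=F'(a_s)v+\partial_\zeta r_1(a_s,0)\zeta+\phi,\qquad \zeta_\xi=(\Lambda+D(a_s))\zeta+\psi, \label{lin}
\end{equation}
with continuous $\phi,\psi$ and the conditions~\eqref{BC} for $(v,\zeta)$. We solve it one block at a time, in supremum norms.

\emph{Oscillatory modes.} Here $\zeta_j=U_j(\xi)[\zeta_j(0)+\int_0^\xi U_j^{-1}\psi_j]$, with $U_j=\exp(i\kappa_j\xi+\int_0^\xi D_j)$. By~\eqref{Dj}, $D_j(e^{i\alpha}a_\infty)$ is purely imaginary. Hence $\operatorname{Re}D_j(a_s)=O(\e^2e^{-\sigma\delta\xi})$, and $|U_j|^{\pm1}\le C$. The boundary conditions say that $\zeta_j(0)$ and $e^{-i\ell\alpha}\zeta_j(L)$ are real. They determine $\zeta_j(0)$ uniquely, and
\[
\sup|\zeta_j|\le\frac{C}{|\sin\Theta_j|}\int_0^L|\psi_j|\,d\xi .
\]
Summing with the weights of $\cW$ and using~\eqref{good}, we bound this part of $\zeta$ by $CN^4\|\psi\|$.

\emph{Hyperbolic modes.} Since $D=O(\e)$, the stable block decays forward and the unstable block decays backward, at a rate of at least $d/2$. The boundary conditions are $\zeta^{s}(0)=\cS\zeta^{u}(0)$ and $\zeta^{u}(L)=\cR_{2\alpha}\cS\zeta^{s}(L)$. After variation of constants they form a system for $\zeta^s(0)$ and $\zeta^u(L)$ whose operator is $I+O(e^{-dL/2})$. There is a unique solution, bounded by $C\|\psi\|$.

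\emph{Slow modes.} Let $\tilde\phi=\phi+\partial_\zeta r_1(a_s,0)\zeta$, which is now known, and let $F_\infty=F'(e^{i\alpha}a_\infty)$. There is an invertible matrix $\mathcal T(Y)=I+O(e^{-\sigma Y})$ with $\mathcal T_Y=F'(a_s)\mathcal T-\mathcal TF_\infty$. Indeed, the commutator with $F_\infty$ has eigenvalues $0,\pm\chi,\pm2\chi$, which stay away from $-\sigma$. So $\mathcal T-I$ is found by contraction in the norm $\sup e^{\sigma Y}|\cdot|$ for $Y\ge Y_0$, with $Y_0$ large and fixed, and is then continued to $Y=0$.

The matrix $\mathcal T$ reduces the equation for $v$ to constant coefficients. Integrating the unstable component backward from $M$, and the others forward from $0$, gives a particular solution of size $CM^2\|\tilde\phi\|$.

The homogeneous equation has the bounded solutions $v_1=ia_s$ and $v_2=\partial_Ya_s$, whose initial values span $\Fix^-$ by~\eqref{tang}. It also has solutions $v_3,v_4$ with
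\[
Y^{-1}e^{-i\alpha}v_3\to ia_\infty,\qquad e^{-\chi Y}e^{-i\alpha}v_4\to\mathbf e_+\qquad(Y\to\infty),
\]
where $\mathbf e_+$ is the unstable eigenvector of $F'(a_\infty)$. Subtracting multiples of $v_1,v_2$, we arrange that $v_3(0),v_4(0)\in\Fix$. The $\Fix^-$ components of the two limits are $ia_\infty$ and $(\mathbf e_+-\cS\mathbf e_+)/2$. They are independent, since $ia_\infty$, $\mathbf e_+$ and $\cS\mathbf e_+$ are eigenvectors for $0$, $\chi$ and $-\chi$. These statements are uniform in $\e$ and $\lambda\in J$.

We now use $v_1,v_2$ to meet the condition at $Y=0$. We then use $v_3/M$ and $e^{-\chi M}v_4$, which are bounded on $[0,M]$, to meet the condition at $Y=M$. This gives a unique solution, with $\|v\|\le CM^2\|\tilde\phi\|$.

Altogether,~\eqref{lin} is uniquely solvable, and
\begin{equation}
\|v\|+\|\zeta\|\le CN^6(\|\phi\|+\|\psi\|). \label{inv}
\end{equation}
By uniqueness, real data give a real solution.

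\subsection{The exact solutions}\label{sec:thm}

The soliton misses the right boundary condition by $a_{\rm err}=e^{i\alpha}a_\infty-a_s(M)$. By~\eqref{as} and $M\ge1/(C\e)$, we have $a_{\rm err}=O(\cE)$. Substitute
\[
a=a_s+(Y/M)a_{\rm err}+v
\]
into~\eqref{NF} and~\eqref{BC}. This gives~\eqref{lin}, with the conditions~\eqref{BC} for $(v,\zeta)$ and with $\phi,\psi$ depending on $(v,\zeta)$. On a ball $\|v\|+\|\zeta\|\le r$ with $r$ small, they have size $O(\cE+r^2)$ and Lipschitz constant $O(\cE+r)$.

Take $r=\cE^{1/2}$, and suppose that $N\le e^{b/\e}$ with $b=b_0/18$. Then $N^6\le\cE^{-1/3}$. By~\eqref{inv}, the solution map sends the ball into a ball of radius $C\cE^{2/3}<r$, with Lipschitz constant $C\cE^{1/6}<1$. Its fixed point is a real solution $Z$ of~\eqref{SD} on $[0,L]$.

Because of~\eqref{BC}, the rules
\begin{equation}
Z(-\xi)=\cS Z(\xi),\qquad Z(\xi+2L)=\cR_{2\alpha}Z(\xi) \label{ext}
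\end{equation}
extend $Z$ continuously to $\xi\in\mathbb R$. By the symmetries, the extension solves~\eqref{SD}. It is bounded, so it solves the AA model~\eqref{AA}. Decreasing $t$ by $2L/\w$ increases both $\xi$ and $\theta$ by $2L$. This leaves $Z$ unchanged, since $2L+2\alpha=2\pi N$.

It remains to identify the background. The equilibria of~\eqref{NF} solve $F+r_1=0$ and $\zeta+\Lambda^{-1}(D\zeta+r_2)=0$. Restrict these equations to $\Fix$. At $(a_\infty,0)$ they hold up to $O(\cE)$. Their derivative there is triangular up to $O(\cE)$, and it has a uniformly bounded inverse by Section~\ref{sec:dark}. Hence there is an exact equilibrium within $O(\cE)$ of $(a_\infty,0)$. It is a periodic traveling wave of~\eqref{AA}, that is, a cnoidal wave. Combining this with~\eqref{lead}, \eqref{as}, \eqref{good} and~\eqref{ext}, we have proved our main result.

\medskip\noindent\textbf{Theorem.} \emph{Let $k_0>0$ be nonresonant, for instance transcendental, and let $J\subset(-1,1)$ be a compact interval of positive length. There are $\e_0,b,C>0$ with the following property. For every $0<\e<\e_0$ and every integer $N$ with
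\[
\e^{-2}\le N\le e^{b/\e},
\]
there is a set $J_{\e,N}\subset J$ with $|J\setminus J_{\e,N}|\le C/N$. For each $\lambda\in J_{\e,N}$, define $k,\w,c$ by~\eqref{par}, and put $\theta=kx-\w t$ and $y=x-ct$. Then there are a phase $\alpha=\arccos\lambda+O(\e)$ and a real $C^\infty$ solution of the AA model~\eqref{AA} on all of $\mathbb R^2$, with $R=1+u>0$, such that the following hold with $T=2(\pi N-\alpha)/\w$.}
\begin{enumerate}
\item[(i)] \emph{The solution has period $T$ in time. It has the form $(u,w)=\mathcal U(y,\theta)$, where $\mathcal U$ is $2\pi$-periodic in $\theta$ and $\mathcal U(y+cT,\theta)=\mathcal U(y,\theta+2\alpha)$.}
\item[(ii)] \emph{For all $t\in\mathbb R$ and $|y|\le cT/2$, with $A_\lambda$ the dark soliton~\eqref{dark},}
\[
\left|w-\e\left[A_\lambda(\e\rho y)e^{i\theta}+{\rm c.c.}\right]\right|+\left|u+(1+k_0^2)w\right|\le C\e^2 .
\]
\item[(iii)] \emph{There is an exact cnoidal wave $\mathcal U_{\rm cn}(\theta)$ of~\eqref{AA} such that, for all $t\in\mathbb R$ and $0\le\pm y\le cT/2$,}
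\[
|(u,w)-\mathcal U_{\rm cn}(\theta\pm\alpha)|\le C\e\left(e^{-\e\rho\sigma|y|}+e^{-b/\e}\right).
\]
\end{enumerate}

Every $\lambda_0\in J$ lies within $O(1/N)\le O(\e^2)$ of an admissible $\lambda$. Replacing $A_\lambda$ by $A_{\lambda_0}$ does not affect the estimate in~(ii). The Theorem thus covers every degree of greyness, including the black soliton simulated in~\cite{Veldes}. When $N$ is of order $e^{b/\e}$, an observer moving with speed $c$ sees a single dark soliton on a cnoidal wave, out to an exponentially large distance and for all time.

\section{Conclusions and Future Challenges}

We have shown that the approximate dark solitons of~\cite{Veldes} are the leading terms of exact solutions of the AA model. These solutions are smooth and defined on the whole line, their density never blows up, and the error of the NLS description does not grow with time. Part~(iii) of the Theorem also supports the proposal of~\cite{Veldes} to place the soliton on a cnoidal background, and supplies the phase shift $2\alpha$ between its two sides.

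Several questions remain. The Theorem concerns existence and says nothing about stability under perturbations of the initial data. Its constants are not explicit, so it does not certify the particular amplitudes used in the simulations. The spacing is finite, and we do not know whether a solution with just one dark soliton exists on the whole line. Finally, the countably many resonant wavenumbers are not covered. Where two oscillatory roots coincide, the corresponding modes would have to be kept together in one block.

\end{document}
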